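# The Complexity of Consent in Cardinal Hedonic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every hedonic game has a partition that is individually rational and contractually individually stable (CIS). We prove that finding one in an additively separable game is PLS-complete, which answers an open question of Zech and Bullinger. In fractional and modified fractional games the problem is polynomial: every sequence of CIS deviations has length $O(n^4)$. For every other voting-based stability notion, including Nash and individual stability, we prove that possible and necessary convergence of the dynamics are PSPACE-complete in all three classes. These problems were previously known to be NP-hard and coNP-hard, respectively.

## 1. Introduction

There are $n$ agents, and agent $a$ has a rational valuation $v_a(b)$ for each other agent $b$. Her utility in a coalition $C\ni a$ depends on the class of game.

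- In an *additively separable* game (ASHG) [3], it is $\sum_{b\in C\setminus\{a\}}v_a(b)$.
- In a *fractional* game (FHG) [1], it is this sum divided by $|C|$.
- In a *modified fractional* game (MFHG) [9], it is this sum divided by $|C|-1$.

An agent who is alone has utility $0$. A partition is *individually rational* (IR) if all utilities are nonnegative.

In a *Nash deviation*, one agent strictly gains by moving to another coalition or to a singleton. It is a *$(q_{\rm out},q_{\rm in})$-vote deviation* if at least a $q_{\rm out}$ fraction of the non-indifferent agents she leaves gain, and at least a $q_{\rm in}$ fraction of the non-indifferent agents she joins gain. The quotas $(0,0)$, $(0,1)$, $(1,0)$ and $(1,1)$ give Nash, individual, contractual Nash and *contractual individual* (CIS) deviations. Thus a CIS deviation is a Nash deviation that hurts nobody. A partition is stable for a class $\chi$ of deviations if it admits none.

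Given a game and a starting partition, $\chi$-PCD (possible convergence) asks whether some sequence of $\chi$-deviations reaches a stable partition. The problem $\chi$-NCD (necessary convergence) asks whether every such sequence is finite.

### Previous results

CIS deviations increase total utility and preserve IR, so an IR and CIS partition always exists. In ASHGs, a CIS partition that need not be IR can be found in polynomial time (Aziz, Brandt and Seedig [2], corrected in [5]).

Zech and Bullinger [10] showed that, in ASHGs, CIS dynamics from the singleton partition can always converge in fewer than $n$ steps, although some runs are exponentially long. They gave an algorithm using at most $s^s+n$ deviations, where $s$ counts the agents who value positively someone who values them at $0$. They left open the complexity of finding an IR and CIS partition, and the situation in other game classes. Gairing and Savani [7] proved PLS-completeness for Nash and individual stability in symmetric ASHGs. Those games have $s=0$, so they are easy for CIS.

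Brandt, Bullinger and Wilczynski [4] proved that PCD is NP-hard and NCD is coNP-hard for individual stability in several classes, including FHGs. Zech and Bullinger [10] proved these bounds in all three classes above, for every anonymous and monotone notion lying between Nash deviations and the vote deviations for some quotas other than $(1,1)$.

### New results

**Theorem 1.** Finding an IR and CIS partition of an ASHG is PLS-complete. This holds even if negative valuations are mutual and all equal.

In particular, finding a convergent CIS sequence from the singleton partition is PLS-hard, although one with fewer than $n$ steps always exists. Large numbers are essential: polynomially bounded integer valuations give polynomially bounded dynamics.

**Theorem 2.** In an FHG or MFHG, every sequence of CIS deviations, from any partition, has length $O(n^4)$. Hence an IR and CIS partition can be found in polynomial time.

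**Theorem 3.** Fix quotas $(q_{\rm out},q_{\rm in})\ne(1,1)$. Let $\chi$ be any class of Nash deviations containing all $(q_{\rm out},q_{\rm in})$-vote deviations. Then $\chi$-PCD and $\chi$-NCD are PSPACE-hard in ASHGs, FHGs and MFHGs. This holds even if valuations are polynomially bounded integers and every reachable partition admits at most one Nash deviation. Both problems are PSPACE-complete if $\chi$-deviations are recognizable in polynomial space, as vote deviations with rational quotas are.

Theorem 3 needs neither anonymity nor monotonicity. The paper [10] also has black-box hardness theorems that can apply to notions outside this range; we do not strengthen those cases.

## 2. The reduction for Theorem 1

For membership in PLS, take the IR partitions as solutions, CIS deviations as the neighbourhood, and total utility as the objective.

For hardness we use the following problem, whose PLS-completeness is immediate from the definition of the class [8]:

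> Given circuits $S:\{0,1\}^r\to\{0,1\}^r$ and $P:\{0,1\}^r\to\{0,1\}^p$, find $x$ with $P(S(x))\le P(x)$.

Values of $P$ are read as integers, most significant bit first.

There are two difficulties. No utility ever falls, so a gadget cannot be reset by making its agents unhappy. We must also control all stable partitions, including those that the intended process never visits.

Our coalitions, called *rooms*, describe a value of $P$ bit by bit, with a certificate for each $1$. Agents compare rooms lexicographically by the part of the description that precedes their own. If a certificate appears in one room, stability forces every room containing that bit to have one. One room also computes the successor of its best certified point. If the successor were better, it would certify a bit that is currently $0$.

### 2.1 Registers

Write $P$ with NOT gates and AND gates having distinct inputs. A *constraint* is a set of at most four literals, exactly one of which must be true. Encode $g=\neg x$ by the constraint $\{g,x\}$. Encode $g=x\wedge y$, using three new variables, by
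$$\{g,g_1,\neg x\},\qquad\{g,g_2,\neg y\},\qquad\{g,g_1,g_2,g_3\}.$$
Each input $x$ extends uniquely to a solution $\operatorname{tr}(x)\in\{0,1\}^m$ of these constraints.

For $1\le i\le p$, adding constraints of sizes one and two gives a system $\varphi_i(z;b_1,\dots,b_{i-1})$ expressing:

> $z=\operatorname{tr}(x)$ for some $x$, and $P(x)$ begins with $b_1\cdots b_{i-1}1$.

Fix $i$. Let $s_c$ count the true literals of constraint $c$, and put $d=\sum_c(s_c-1)^2$. Then $\varphi_i$ holds exactly when $d=0$.

A *term* is a consistent conjunction of literals. Each summand of $d$ is a bounded nonnegative integer depending on at most four variables. So there is a polynomially long list of terms $t_1,\dots,t_\nu$, with repetitions, such that $d$ always equals the number of true terms in the list.

A *slot* is a set of terms together with a positive weight. It is *true* if one of its terms is true. A *rich register* consists of the following slots, with inconsistent conjunctions omitted.

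| Kind | One slot for each | Terms | Weight |
|---|---|---|---|
| S1 | variable $z_j$ | $z_j,\ \neg z_j$ | $1$ |
| S2 | constraint $c$ and literal $\lambda\in c$ | $\lambda$ | $m$ |
| S3 | constraint $c$ and pair $\{\lambda,\lambda'\}\subseteq c$ | $\neg\lambda,\ \neg\lambda'$ | $2m$ |
| S4 | $j\le\nu$ | $t_j\wedge t_k$ for $k<j$ | $m$ |
| S5 | literal $\lambda$ on $z$ | $t_j\wedge\lambda$ for $j\le\nu$ | $1$ |

Kinds S1–S3 are *core* slots, and S4–S5 are *filler* slots. A *bare register* has only the core slots. Put $W=m+m\sum_c(|c|^2-|c|+1)$.

**Lemma 4.** Under every assignment, the true slots of a rich register have total weight $W$. The true core slots have total weight $W$ if and only if $\varphi_i$ holds. In that case every core slot with two terms is true.

*Proof.* The true S2 and S3 slots of constraint $c$ weigh
$$m\bigl(s_c+|c|(|c|-1)-s_c(s_c-1)\bigr)=m\bigl(|c|^2-|c|+1-(s_c-1)^2\bigr).$$
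So the true core slots weigh $W-md$. If $d=0$, no filler slot is true, and all S1 and S3 slots are true. If $d>0$, exactly $d-1$ slots of kind S4 and $m$ slots of kind S5 are true. These weigh $md$. ∎

The fillers make all failed certificates look equally good. This is in the spirit of hardness proofs for recognizing well-covered graphs [6].

### 2.2 Layers

We arrange a computation in layers $1,\dots,L$. A *register layer* is a rich register. A *gate layer* defines one new variable as a function of at most two earlier variables. It has one slot, of weight $1$, with a term for each row of the gate's truth table, output included. A *shape* of a layer is a pair consisting of one of its slots and a term of that slot.

For $i=1,\dots,p$ in turn, take a register layer $\ell_i$ for $\varphi_i$ with new variables $z^i$. Follow it by gate layers computing the truth value $b_i$ of $\varphi_i(z^i;b_1,\dots,b_{i-1})$. At the end, add gate layers computing:

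- $x^*$, the input recorded in $z^i$ for the largest $i$ with $b_i=1$, or $0^r$ if there is no such $i$;
- $\zeta=\operatorname{tr}(S(x^*))$;
- for each $i$ and each literal $\lambda$ on $z$, a bit $o_{i,\lambda}$ saying that $\zeta$ satisfies both $\varphi_i$ and $\lambda$.

### 2.3 Rooms and agents

A room of *depth* $\delta$ has its own *standard copy* of layers $1,\dots,\delta$. There is one room $T$ of depth $L$. Every other room is *owned* by some layer $\ell$ and has depth $\ell-1$.

**Special rooms.** Let $\ell$ be a register layer, and let $\kappa\ge4$ be one more than its number of shapes. This layer owns a *hub* $H$ and *relay rooms* $E_1,E_2,E_3$ and $Q_{j,t}$ for $1\le j,t\le\kappa$. Write $Q_{0,\kappa}=E_3$. The relay rooms are joined by the arcs
$$E_1\to E_2\to E_3,\qquad Q_{j-1,\kappa}\to Q_{j,1},\qquad Q_{j,1}\to Q_{j,2}\to\dots\to Q_{j,\kappa}\to Q_{j,1}$$
for $1\le j\le\kappa$. The last of these is *ring $j$*. Even ignoring directions, the rings are the only cycles.

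The rooms $Q_{j,t}$ with $j\ge1$ are *grid rooms*. Give $Q_{j,t}$ the *label* $j+t\bmod\kappa$, and identify the nonzero residues with the shapes. Adjacent grid rooms have different labels. The label of $Q_{\kappa,\kappa}$ is not a shape.

**Lanes.** The register layer $\ell$ has the following *lanes*, each with a *source*:

- for each room of depth at least $\ell$, an input lane whose source is that room's standard layer-$\ell$ register;
- one further input lane, the *successor lane*, whose source is the whole room $T$;
- an *output lane*, whose source is $H$.

Besides its standard layers, each relay room has a bare register for each lane, and $H$ has a rich register for each input lane. These additional registers count as layer $\ell$. Each has its own $z$-variables and uses the $b$-variables of its room.

The *target* of an input lane is its register in $H$. The targets of the output lane are all standard layer-$\ell$ registers. We regard a target as belonging to that lane, so every register belongs to exactly one lane.

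**Agents.** Each room has one *anchor*. For each slot in a room and each term of that slot there is a *worker*, whose *home* is that room. A worker inherits a layer, shape, weight and term. She is a *core worker* or a *filler* if her slot is of that kind. Her *type* is "standard" if she belongs to a standard copy. Otherwise her type is the special room that is her home. An *$E_1$-worker*, for example, is a worker of type $E_1$.

**Waiting rooms.** Each layer owns two waiting rooms for each combination of a type and a shape of that layer. They are the waiting rooms of all workers with that layer, type and shape.

The number of rooms does not depend on the number of lanes and is polynomial. Hence so are the numbers of lanes and agents.

### 2.4 What a room displays

Two workers *clash* if they have the same home and either belong to the same slot or have terms containing complementary literals. Consider a clash-free set of workers with home $X$, called the *residents*. Some assignment satisfies all their terms. By Lemma 4, the residents of a register weigh at most $W$.

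A register is *full* if its residents weigh $W$, and *valid* if its core residents weigh $W$. A gate layer is full if its slot is occupied. In a full register, the occupied slots are exactly the true slots, under any assignment satisfying the residents. Its S1 residents therefore *display* a string $z$. If the earlier layers are full, they determine the $b$-variables, and a full register is valid exactly when $z$ satisfies $\varphi_i$.

The *height* $h_k(X)$ of the standard layer $k$ in room $X$ is defined as follows. For a gate layer it is the number of residents. For a register it is $m+1$ times the weight of the residents, minus the number of S5 residents. So a register has height
$$
\begin{cases}
(m+1)W&\text{if it is valid,}\\
(m+1)W-m&\text{if it is full but not valid,}\\
\text{less than }(m+1)W-m&\text{otherwise.}
\end{cases}\tag{1}
$$

Fix a register layer $\ell=\ell_i$ and number its input lanes $1,\dots,\Lambda$. We say that:

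- a register *offers* $z$ if it is valid and displays $z$;
- $H$ offers $z$ if all its $\Lambda$ layer-$\ell$ registers are full, at least one is valid, and the last valid one displays $z$;
- $T$ offers $\zeta$ to the successor lane if all layers of $T$ are full and $\zeta$ satisfies $\varphi_i$.

### 2.5 Tests

Each register has one or two *suppliers*. A lane's register in $E_1$ is supplied by the lane's source. Its register in another relay room $Y$ is supplied by its registers in the rooms $X$ with $X\to Y$. Its targets are supplied by its register in $Q_{\kappa,\kappa}$.

There are two kinds of *test*.

- A core worker whose term is a literal $\lambda$ on $z$ has a *copy test* in the room of each supplier of her register. It passes if that supplier offers a string falsifying $\lambda$.
- Every $E_1$-worker and every filler has a *retirement test* in each grid room of her layer labelled by her shape. It passes if her lane's register there is valid.

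A worker has at most one test in any room.

**Lemma 5.** Each test has the form $f\ge\theta$, where $\theta$ is an integer and $f$ is a nonnegative integer combination of the presence indicators of workers whose home is the test room. Only workers of the supplier, or of the tested register, occur in $f$. For the supplier $H$, these are its layer-$\ell$ workers.

*Proof.* For a retirement test, let $f$ be the core weight and $\theta=W$. For copying from a register, add the indicator of the S1 worker with term $\neg\lambda$, and take $\theta=W+1$.

For the successor lane, let $f$ be the total weight of the residents of $T$, plus the indicator that the gate layer of $o_{i,\neg\lambda}$ has a resident setting it to $1$. Let $\theta$ be one more than the total weight when all layers are full.

For copying from $H$, let $g_\sigma(\mu)$ be the indicator that register $\sigma$ contains the S1 worker with term $\mu$, minus the indicator that its S5 slot for $\mu$ is occupied. For a full register, $g_\sigma(\mu)$ is $1$ if the register is valid and satisfies $\mu$, and $0$ otherwise. Take
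$$f=2^{\Lambda+2}\cdot(\text{total weight in the }\Lambda\text{ registers})+\sum_{\sigma=1}^{\Lambda}2^\sigma\bigl(g_\sigma(\neg\lambda)-g_\sigma(\lambda)\bigr)$$
and $\theta=2^{\Lambda+2}\Lambda W+1$. All coefficients are positive. The last sum has absolute value less than $2^{\Lambda+2}$, so the test fails unless all registers are full. If they are full, the last valid register determines the sign of that sum, and the sum is $0$ if none is valid. ∎

### 2.6 Valuations

An anchor is *allowed* only in its own room. A worker is allowed in her home, her two waiting rooms, and the rooms where she has tests. All rooms allowed for a layer-$\ell$ worker have depth at least $\ell-1$.

For a layer-$\ell$ worker $a$ and an allowed room $X$, define
$$U_a(X)=A+B\sum_{k<\ell}D^{L-k}h_k(X)+\beta_a(X).\tag{2}$$
The *bonus* $\beta_a(X)$ is given by this table.

| Room | Bonus |
|---|---|
| first waiting room | $0$ |
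| second waiting room | $1$ |
| home | $2$ |
| room with a copy test $f\ge\theta$ | $3(2f-2\theta+1)$ |
| room with a retirement test $f\ge\theta$ | $J(2f-2\theta+1)$ |

Choose the integer constants in the following order. Let $D$ exceed every height. Let $J\ge3$ exceed every copy bonus. Let $B$ exceed twice the absolute value of every bonus.

Expression (2) is an affine function, with nonnegative coefficients, of the presence indicators of workers with home $X$. Let $a$ value each such worker at her coefficient, and the anchor of $X$ at the constant term. Choose $A$ so that all constant terms are positive and $A$ exceeds each worker's total valuation of other workers. All remaining valuations, including those held by anchors, are $0$.

Finally, two agents are *enemies* if they clash or have no allowed room in common. Overwrite both valuations between enemies by $-M$, where $M$ exceeds the sum of all positive valuations.

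All these numbers have polynomially many bits, and the game can be constructed in polynomial time.

## 3. Correctness of the reduction

### 3.1 Who can block a move

Say that $a$ *likes* $b$ if $v_a(b)>0$. A Nash deviation is a CIS deviation exactly when nobody in the old coalition likes the mover and the new coalition contains no enemy of hers.

Anchors like nobody. If a worker $a$ likes a worker $b$, then at least one of the following holds:

- **(L1)** $b$ is standard and has a smaller layer than $a$.
- **(L2)** They have the same layer, and $a$ has a test in the home of $b$.
- **(L3)** $a$ is an $E_1$-worker of a successor lane, and $b$ has home $T$.

**Lemma 6.** If a worker $b$ is allowed in a room $X$ other than her home, then nobody allowed in $X$ likes $b$.

*Proof.* Let $b$ have layer $\ell$ and home $Y$. Suppose that $a$ is allowed in $X$ and likes $b$.

We first show that (L2) holds. This is clear if $b$ is not standard. If $b$ is standard, then $X$ is owned by $\ell$, so the layer of $a$ is at most $\ell$. This excludes (L1). Under (L3), $a$ is allowed only in $T$ and in rooms owned by her own layer. Her layer is then $\ell$, and (L2) holds as well.

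If $X$ is a waiting room owned by $\ell$, then $a$ and $b$ have the same type. But no worker has a test in the home of a worker of her own layer and type. So $b$ has a test in $X$. There are three cases.

1. *$b$ belongs to a rich register.* Then $X$ is $Q_{\kappa,\kappa}$ or a grid room with a filler label. But $a$ is an $E_1$-worker, and her allowed grid rooms have core labels.
2. *$b$ has type $E_1$.* Then $X$ is a source room or a grid room. But $a$ has type $E_2$ and is allowed only in $E_2$, $E_1$ and her waiting rooms.
3. *$Y$ is another relay room of layer $\ell$.* Then $X\to Y$. If $a$ has a retirement test in $Y$, then $X$ is $E_3$ or a grid room with a different label, so $a$ is not allowed there. If $a$ is a core worker of a rich register, then $Y$ is her only allowed relay room of this layer. Otherwise her home is a relay room $Z$ with $Y\to Z$, and either $X=Z$ or $X\to Z$. This gives a cycle of length two or three, and there is none.

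Each case is a contradiction. ∎

**Lemma 7.** Every directed cycle of the relation "likes" contains two enemies.

*Proof.* An $E_1$-worker is liked only by $E_2$-workers of her layer. These are liked only by $E_3$-workers of that layer, who share no allowed room with her. This settles cycles containing an $E_1$-worker.

On any other cycle, layers never increase, so they are constant and every arc satisfies (L2). Under (L2), only $E_1$-workers like workers of rich registers. So all workers on the cycle have relay types, and their homes trace a closed walk backwards along the arcs. This walk traverses some ring $j$. Workers of types $Q_{j,2}$ and $Q_{j,4}$ share no allowed room. ∎

**From now on, fix an arbitrary IR and CIS partition.** By IR, no coalition contains two enemies. So a coalition has at most one anchor. We identify a room with the coalition of its anchor, and all its members are allowed there. Its workers are *residents* if it is their home, and *guests* otherwise.

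A worker is *free* if nobody in her coalition likes her. By Lemma 6, guests are free. By the same lemma, (2) evaluated on the residents is the true utility that $a$ has, or would have, in any allowed room containing no enemy of hers. By Lemma 7, every nonempty set of workers within a coalition has a member liked by nobody else in that set.

**Lemma 8.**

(a) If $a$ is allowed in a room $X$ other than her home, then every enemy of $a$ in $X$ is a guest with the same home and layer as $a$.

(b) A worker has no enemy in her waiting rooms or in a room where she has a retirement test.

(c) Every worker is in a room.

*Proof.* (a) Such an enemy shares the allowed room $X$ with $a$, so they clash and have the same home. Suppose their layers are $k<\ell$, in some order. Both $X$ and their home have depth at least $\ell-1\ge k$. So the layer-$k$ worker is standard. But then her allowed rooms other than her home have depth $k-1$, a contradiction.

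(b) In such a room, all guests with her home and layer also have her shape. Distinct workers with the same home, layer and shape lie in different registers. They use disjoint $z$-variables and the same literals on the $b$-variables, so they do not clash.

(c) A coalition without an anchor has a free member, whose utility is less than $A$. By (b), she could move to a waiting room and obtain at least $A$. ∎

### 3.2 All rooms agree

**Proposition 9.** For every layer $\ell$:

(i) All standard copies of layer $\ell$ are full and have the same height.

(ii) No room of depth at least $\ell$ has a guest of layer $\ell$.

(iii) If $\ell$ is a register layer and $T$ offers a string to its successor lane, then all standard layer-$\ell$ registers are valid.

*Proof.* Assume the statements for all smaller layers. By (i) and (2), layer-$\ell$ workers compare allowed rooms by their bonuses alone. If $\ell=\ell_i$, then by (1) the bits $b_1,\dots,b_{i-1}$ agree in all rooms of depth at least $\ell-1$. So $\varphi_i$ is the same condition on $z$ in all of them, and every offered string satisfies it.

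Call a worker *late* if her layer exceeds $\ell$, and a room *clear* if it contains no late worker. Rooms owned by $\ell$ are clear.

**Step 1: three consequences of stability.**

*(a) A layer-$\ell$ guest in one of her test rooms passes that test.* Otherwise her bonus is negative, and she can move to a waiting room.

*(b) A free layer-$\ell$ worker with a passing test is not at home.* The test room gives a bonus of at least $3$, so it suffices to show that it contains no enemy of hers. For a retirement test this is Lemma 8(b).

For a copy test, Lemma 8(a) shows that an enemy is a guest with the same home and layer. That guest also has a copy test there, which passes by (a). Both terms are literals on $z$-variables, so a clash requires both workers to belong to the same register. Both literals are then false in the same offered string. Hence they are not complementary, and by Lemma 4 they do not share a slot.

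*(c) Let $X$ be clear, and fix an assignment satisfying the terms of its residents. If a layer-$\ell$ worker with home $X$ has a true term and no passing test, then her slot is occupied.* Otherwise she is a guest somewhere, with bonus at most $1$, and has no enemy at home. She can then move home.

If $\ell$ is a gate layer, (ii) holds by construction. By (c), the layer is full in every clear room of depth at least $\ell$. Put $h^*=1$ and go to Step 6. In Steps 2–5, $\ell$ is a register layer.

**Step 2: copying.** *A layer-$\ell$ register in a clear room is valid if the following conditions hold:*

- *exactly one of its suppliers offers a string;*
- *none of its core workers has a passing retirement test;*
- *each of its fillers has a passing test;*
- *its residents are free.*

*For a bare register, the last condition can be dropped.*

Let $z$ be the offered string. By Step 1(b), no filler is at home, and neither is any core worker whose literal is falsified by $z$. So some assignment satisfying all residents of the room gives this register the string $z$. A core worker with a true term has no passing test. By Step 1(c), all true core slots are occupied. The register is valid by Lemma 4.

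Now suppose a bare register is not valid. Anyone in its room who likes one of its residents would be a guest with a failing test, contrary to Step 1(a). So its residents are free, and the argument above applies.

**Step 3: lanes.** Call a lane *on* if one of its registers in a grid room is valid, and *off* otherwise.

*(a) If its source offers a string, the lane is on.* Suppose it is off. Then all its retirement tests fail. Step 2 makes its registers in $E_1,E_2,E_3,Q_{1,1}$ valid in turn, a contradiction.

*(b) If a lane is on, its register in $Q_{\kappa,\kappa}$ is valid, and each of its $E_1$-workers and fillers has a passing retirement test.*

Let $V_j$ be the lane's register in $Q_{j,\kappa}$, for $0\le j\le\kappa$. By Step 2, validity propagates from $Q_{j,t}$ to $Q_{j,t+1}$ for $t<\kappa$. So some $V_j$ is valid. Also by Step 2, if exactly one of $V_{j-1},V_j$ is valid, then the lane's registers in all of ring $j$ are valid.

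It follows that validity of $V_{j-1}$ implies validity of $V_j$. Thus the valid $V_j$ are those with $j\ge j_0$, for some $j_0\le\kappa$. If $j_0=0$, the lane has valid registers in $Q_{1,\kappa},\dots,Q_{\kappa,\kappa}$. Otherwise it has valid registers throughout ring $j_0$. In either case these rooms carry every label.

*(c) No $E_1$-worker of layer $\ell$ is in the room of her source.* Her copy test would pass by Step 1(a). By (a) and (b), one of her retirement tests would also pass. She is free, has no enemy in that room, and would get a larger bonus there.

This proves (ii), since only $E_1$-workers of layer $\ell$ can be guests in rooms of depth at least $\ell$.

**Step 4: targets.** *A target in a clear room is valid if its lane is on, and full if its lane is off.*

Its residents are free. Indeed, clearness excludes (L1), and Step 3(c) excludes (L2). Clearness and statement (ii) for layers up to $\ell$ exclude (L3).

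If the lane is on, apply Steps 3(b) and 2. If it is off, no worker of the target has a passing test. Choose any assignment satisfying the room's residents. By Step 1(c), all true slots are occupied, so the register is full by Lemma 4.

**Step 5: the hub.** The hub is clear, so all its layer-$\ell$ registers are full. If the source of some input lane offers a string, that lane is on and its target is valid. The hub then offers a string, so the output lane is on.

If the output lane is on, let $h^*=(m+1)W$. If it is off, no standard layer-$\ell$ register is valid, since each is the source of an input lane. In that case let $h^*=(m+1)W-m$.

**Step 6: rooms that are not clear.** For both kinds of layer, we now know that every room $X$ of depth at least $\ell$ has $h_\ell(X)\le h^*$, with equality if $X$ is clear. Call $X$ *good* if equality holds. To prove (i) and (iii), it remains to show that every such room is good. We use the following claim.

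> (∗) If every late worker in $X$ has a good waiting room, then $X$ is good.

Suppose $X$ is not good. Then it contains late workers. Choose one who is liked by no other late worker in $X$. A worker of layer at most $\ell$ could like her only through (L3), which (ii) excludes. So she is free.

Compare $X$ with her good waiting room. The heights agree below layer $\ell$, and the waiting room is higher at layer $\ell$. By the choice of $D$ and $B$, she strictly prefers the waiting room. She has no enemy there, so she has a CIS deviation. This proves (∗).

Next we show, by induction on $k>\ell$, that every pair of waiting rooms owned by $k$ has a good member. All layer-$k$ workers in the pair are free, can enter either room, and evaluate the two rooms in the same way. The two utilities are unequal, because their difference is $1$ modulo $B$. So one of the rooms contains no layer-$k$ worker. Its late workers have layers strictly between $\ell$ and $k$, and it is good by induction and (∗).

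Thus every late worker has a good waiting room. By (∗), all rooms of depth at least $\ell$ are good. ∎

### 3.3 Reading off a solution

By Proposition 9, all layers of $T$ are full. Its residents therefore specify all variables, with every gate evaluated correctly. Read off $x^*$.

Regard $b=b_1\cdots b_p$ as an integer. We have $P(x^*)\ge b$: either $b=0$, or $P(x^*)$ agrees with $b$ up to and including its last $1$.

Suppose $P(S(x^*))>P(x^*)$. Let $i$ be the first position at which $P(S(x^*))$ differs from $b$. Then $b_i=0$, and $\zeta$ satisfies $\varphi_i$. So $T$ offers $\zeta$ to the successor lane of layer $\ell_i$. By Proposition 9(iii), the layer-$\ell_i$ register of $T$ is valid, which gives $b_i=1$. This is a contradiction.

Hence every IR and CIS partition yields an $x^*$ with $P(S(x^*))\le P(x^*)$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Consider a sequence of CIS deviations in an FHG or MFHG, and write $u_a$ for the current utility of $a$. No utility ever decreases. Since utilities are averages, $a$ permits $b$ to join her only if $v_a(b)\ge u_a$, and permits $b$ to leave only if $v_a(b)\le u_a$. This also holds in an MFHG when $a$ is alone before or after the move.

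Let $V_a=\{0\}\cup\{v_a(b):b\ne a\}$. This set cuts the real line into at most $2n+1$ points and open intervals. Call a deviation *critical* if it moves some $u_a$ into a different piece. There are at most $2n^2$ critical deviations.

Consider a *phase*, that is, a maximal run of noncritical deviations. Call $a$ *tight* if $u_a\in V_a$ during the phase, and *loose* otherwise. Tight agents have constant utility, so they do not move. Agents who are alone are tight, so no coalition appears or disappears. We may therefore regard the coalitions as at most $n$ fixed rooms, each with a fixed set of tight members. For loose $a$, each difference $v_a(b)-u_a$ has a constant nonzero sign throughout the phase.

Suppose $a$ enters a room and next leaves it within the phase. Call this a *visit*. Let $u^-$ be her utility just after entering, and $u^+$ her utility just before leaving.

A loose agent $b$ who is present when $a$ enters has $v_b(a)>u_b$, and so would forbid her departure. Hence $b$ is absent when $a$ leaves. She must have left during the visit, so $v_a(b)<u_a$. It also follows that every other loose agent $b$ present when $a$ leaves entered during the visit, so that $v_a(b)>u_a$.

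Let $R$ be the set of tight members of the room. Put $\varepsilon=1$ for FHGs and $\varepsilon=0$ for MFHGs, and define
$$g(x)=\sum_{b\in R}(v_a(b)-x)-\varepsilon x.$$
In any coalition $C$ containing $a$, the definition of utility gives
$$\sum_{b\in C\setminus\{a\}}(v_a(b)-u_a)-\varepsilon u_a=0.$$
The signs found above imply $g(u^-)\ge0\ge g(u^+)$. The first inequality is strict if another loose agent is present on entry.

If $R=\emptyset$ and $\varepsilon=0$, this is impossible, since $g$ vanishes and $a$ is not alone. Otherwise $g$ is strictly decreasing, and its unique root lies in $[u^-,u^+]$. Any later visit by $a$ starts with utility greater than $u^+$. So she makes at most one visit to each room in the phase.

Consecutive moves of an agent delimit a visit, so each agent moves at most $n+1$ times per phase. The whole sequence has length at most
$$2n^2+(2n^2+1)\,n(n+1)=O(n^4).$$
Running the dynamics from the singleton partition gives an IR and CIS partition in polynomial time. ∎

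## 5. Proof of Theorem 3

Suppose $\chi$-deviations are recognizable in polynomial space. A nondeterministic machine can guess, in polynomial space, a path to a stable partition or a path longer than the number of partitions. Savitch's theorem gives membership in PSPACE for both problems.

For hardness, we make a queue of agents carry a computation. Rotating queues also underlie the cycling examples of [10].

### 5.1 A hard recurrence

Fix a deterministic one-tape machine that uses polynomial space and halts exactly on the words of a PSPACE-complete language. We may assume that it always makes at least three steps. Write each configuration as $w-2$ symbols of a fixed alphabet $\Sigma$, with the state recorded in the scanned cell. Let $y_{-w},\dots,y_{-1}$ be the initial configuration with a separator at each end.

The list of successive configurations, separated by single separators, obeys
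$$y_t=F(y_{t-w},y_{t-w+1},y_{t-w+2})$$
for a fixed partial function $F:\Sigma^3\to\Sigma$. Here $F$ is undefined exactly when its middle argument contains the halting state. So deciding whether the sequence ends is PSPACE-hard. The symbols $y_0,\dots,y_w$ are always defined.

If $q_{\rm out}<1$, we are in *case O* and put $q=q_{\rm out}$. Otherwise we are in *case I* and put $q=q_{\rm in}<1$. Pad the tape so that $w\ge4$ and $(w-1)/w\ge q$. Set
$$K=2w+1,\qquad G=w+2,\qquad Z=(w+1)G,\qquad\Theta=3Z.$$

### 5.2 The game

There is a *worker* $(\tau,\alpha)$ for each *index* $\tau\in\mathbb Z_{4K}$ and each triple $\alpha\in\operatorname{dom}F$. Her *output* is $F(\alpha)$. There are two *hall* agents, one for each parity of index. For each residue modulo $K$ there are $4|\operatorname{dom}F|-1$ *chair* agents, one fewer than the number of workers with that residue. Halls and chairs value everybody at $0$, so they never move and are always indifferent.

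For $1\le j\le w$, the *$j$th predecessors* of $(\tau,\alpha)$ are the workers of index $\tau-2j$. Her *$j$th successors* are those of index $\tau+2j$. She gives *score* $-1$ to predecessors and $G$ to successors, and has *base score* $c=w+1$, with one modification:

- In case O, first predecessors have score $Z-1$, and $c=w+1-Z$.
- In case I, $w$th successors have score $-Z$.

Her valuations are as follows.

| | Predecessor or successor | Hall of her parity | Chair of her residue |
|---|---|---|---|
| ASHG | score | $\Theta+c$ | $\Theta$ |
| MFHG | $\Theta+{}$score | $\Theta+c$ | $\Theta$ |
| FHG | $\Theta+{}$score | $2\Theta+c$ | $2\Theta$ |

She *hates* all other agents. Overriding the table, she also hates each $w$th, $(w-1)$st or $(w-2)$nd predecessor whose output differs from $\alpha_1$, $\alpha_2$ or $\alpha_3$, respectively. She values hated agents below minus the sum of all her positive valuations. All valuations can be taken to be polynomially bounded integers.

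A worker alone with a chair of her residue is *seated*, and has utility $\Theta$. Suppose instead that she is in her hall, in a coalition $C$ containing nobody she hates. Let $s$ be $c$ plus her scores for the other workers there. Her utility is $\Theta+s/\delta$, where $\delta$ is $1$, $|C|-1$ or $|C|$ in the three rows of the table.

If the other workers are one each of her first $i$ predecessors and first $j$ successors, then
$$s=1+(w-i)+jG>0,\tag{3}$$
except when $i=0$ in case O or $j=w$ in case I. In these exceptional situations, $s$ is lower by at least $Z$, and $-\Theta<s<0$.

### 5.3 The unique run

For an integer $\tau\ge0$, put $t=\lfloor\tau/2\rfloor$. If $y_t$ is defined, let $a_\tau$ be the worker with index $\tau\bmod4K$ and triple $(y_{t-w},y_{t-w+1},y_{t-w+2})$.

A partition has *form* $\mathcal E_\tau$ if $a_{\tau-K},\dots,a_{\tau-1}$ are in their halls and all other workers are seated. All chairs are then occupied. It has form $\mathcal X_\tau$ if $a_{\tau-K},\dots,a_\tau$ are in their halls and all other workers are seated. Exactly one chair, of residue $\tau\bmod K$, is then vacant. We start in form $\mathcal E_K$.

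In these partitions nobody hates a member of her coalition, and all workers have positive utility. So nobody wants to be alone or to join someone she hates. Distinct workers with the same residue modulo $K$ hate one another. Hence the only candidate Nash deviations are moves to one's own hall or to a vacant chair of one's residue. A hall containing $w+1$ consecutive indices of its parity attracts nobody: any outsider of that parity repeats an index there, or is at cyclic distance more than $2w$ from one of the two extremes.

**From $\mathcal E_\tau$.** One hall has $w+1$ workers. The other contains the indices $\tau-2w,\dots,\tau-2$, and only workers of index $\tau-2w-2$ or $\tau$ could enter it without meeting someone they hate. The former would have $i=0$ and $j=w$, so $s<0$, and they stay seated. Among the latter, only $a_\tau$ hates nobody there, and she would have $s=1$.

So if $a_\tau$ exists, her entry is the unique Nash deviation, and it leads to form $\mathcal X_\tau$. If she does not exist, there is no Nash deviation.

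Before the entry, each of the $w$ workers in that hall has $s\le1+w+(w-1)G<wG$. In the two fractional classes $\delta\ge w$, so $s/\delta<G$. In all three classes, then, a worker who gives the newcomer score $G$ strictly gains. All $w$ workers gain in case O, and at least $w-1$ gain in case I. The abandoned chair is indifferent.

**From $\mathcal X_\tau$.** Both halls have $w+1$ workers. Seated workers gain nothing by changing chairs. The only other workers with the vacant chair's residue are $a_\tau$, who has $s=1$, and $a_{\tau-K}$, who has $i=0$, $j=w$ and $s<0$. So the unique Nash deviation seats $a_{\tau-K}$, and it leads to form $\mathcal E_{\tau+1}$.

Each of the $w$ workers she leaves has $i\ge1$ and $j\le w-1$, hence $s>0$ by (3). Such a worker strictly gains from the departure of someone with score $-1$, in all three classes. All $w$ workers gain in case I, and at least $w-1$ gain in case O. The welcoming chair is indifferent.

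Since $(w-1)/w\ge q$, every move described is a $(q_{\rm out},q_{\rm in})$-vote deviation, and hence a $\chi$-deviation. There are no other Nash deviations along the way. The $\chi$-dynamics therefore has a unique maximal run, which is finite exactly when the machine halts. So both $\chi$-PCD and $\chi$-NCD are PSPACE-hard. ∎
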